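\documentclass[aps,pra,twocolumn,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\Lc}{\mathcal{L}_c}
\newcommand{\Ls}{\mathcal{L}_s}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\rb}{\mathbf{r}}

\begin{document}

\title{Optimal entanglement of a spin with a lossy resonator under arbitrary control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Squeezing a resonator amplifies its coupling $g$ to a spin, and also amplifies the noise due to photon loss. The balance between these effects has so far been evaluated for specific drives. Here we ask what the best possible control can achieve. We prove that the tangle between the spin and the rest of the circuit never exceeds $\Co[1-e^{-(1+\Co)\gamma t}]/(1+\Co)$, where $\Co=4g^2/\kappa\gamma$ is the bare cooperativity, $\kappa$ is the internal loss rate and $\gamma=2/T_2$. The bound is non-perturbative and allows any drive, nonlinearity, auxiliary system and feedback. For a Rabi coupling and a spin limited by dephasing it is the exact optimum: a protocol based on two-mode squeezing approaches it for all $t$ and $\Co$. For a Jaynes-Cummings coupling the protocol reaches the same expression with $\Co$ replaced by $\Co/4$, and at weak coupling and $\kappa\ge\gamma$ the bound is reached without squeezing. We deduce that coherent oscillations cannot be faster than order $g^2/\kappa$, and that the smallest error of a deterministic gate on a dephasing spin scales as $1/\Co$.
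\end{abstract}
\maketitle

\section{Introduction}

A single spin is an excellent quantum memory, but its magnetic coupling to a superconducting resonator is usually much smaller than the linewidth of the resonator. References~\cite{leroux,qin} proposed to amplify this coupling with a parametric drive, and to cancel the accompanying noise by squeezing the bath. Shani, Dalla Torre and Stern \cite{shani} examined the realistic case in which the bath stays in its vacuum. They computed the induced decoherence in second-order perturbation theory, and found numerically that a stationary drive enlarges the avoided crossing by only about $20\%$. Experiments have since demonstrated amplified interactions \cite{burd,villiers} and observed the predicted dephasing \cite{villiers}. It remains open whether the obstacle of Ref.~\cite{shani} belongs to one particular drive, or also affects pulsed squeezing, cat and grid states, auxiliary emitters \cite{xu} and error correction.

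The known limits do not settle this question. Reference~\cite{tiwari} showed that a specific squeezing sequence amplifies loss as much as a beam-splitter coupling. Thresholds for entangling two oscillators \cite{kafri,miki} rely on thermal noise. Sharp limits in terms of the internal cooperativity are available for single-photon sources \cite{goto} and for emitters in passive linear optics \cite{budget}. Bounds that allow arbitrary control are known in metrology \cite{demkowicz,zhou}, but they constrain the Fisher information. In this work, we derive a limit on the spin-resonator entanglement that holds for every control protocol, and we construct a protocol that attains it. To our knowledge, this optimum has not been determined before.

\section{Physical model}
\label{sec:model}

We consider a spin and a resonator with quadratures $Q=a+a^\dag$ and $P=i(a^\dag-a)$, and set $\hbar=1$. The coupling has either the Rabi or the Jaynes-Cummings form,
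\begin{align}
V_{\rm R}&=g\,\sigma_xQ,\\
V_{\rm JC}&=g(a\sigma_++a^\dag\sigma_-)=\tfrac12 g(\sigma_xQ-\sigma_yP).
\label{eq:JC}
\end{align}
These are the couplings of Ref.~\cite{shani} before and after the rotating-wave approximation. In the absence of control, $\dot\rho=(\Lc+\Ls)\rho$ with
\begin{align}
\Lc\rho&=-i[V,\rho]+\kappa\Dis[a]\rho,\\
\Ls\rho&=\frac{1}{T_1}\Dis[\sigma_-]\rho+\frac{1}{2T_\phi}\Dis[\sigma_z]\rho,
\end{align}
where $\Dis[L]\rho=L\rho L^\dag-\frac12\{L^\dag L,\rho\}$. The rate $\kappa>0$ describes loss into a bath that can be neither prepared nor measured. We define the Purcell rate, the linewidth of the spin and the cooperativity by
\begin{align}
\Gamma=\frac{4g^2}{\kappa},\quad
\gamma=\frac{2}{T_2}=\frac1{T_1}+\frac2{T_\phi},\quad
\Co=\frac\Gamma\gamma .
\end{align}

The resonator is connected to an arbitrary noiseless quantum register, and we call the two together the \emph{circuit}. A \emph{protocol} starts from a state with no entanglement between the spin and the circuit. It interrupts the free evolution any number of times by instantaneous local operations on the spin and on the circuit, assisted by classical communication (LOCC). It ends at a prescribed time $t$, without postselection. We also include the trace-norm limits of such sequences, which describe continuous control. Detunings, the parametric drive and the SQUID of Ref.~\cite{shani}, and additional ports fed with squeezed light are all of this type. The number of photons is unrestricted.

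A spectral splitting is not a suitable figure of merit in this setting, because a classical drive on the spin can produce any splitting. We use instead the tangle \cite{ckw} between the spin and the circuit,
\begin{align}
\tau(\rho)=\inf\sum_ip_i\left(1-|\rb_i|^2\right).
\label{eq:tangle}
\end{align}
The infimum runs over all decompositions $\rho=\sum_ip_i\rho_i$, and $\rb_i$ is the Bloch vector of the spin in $\rho_i$. The tangle is $0$ for separable states and $1$ for Bell states. It is convex and continuous, and does not increase under LOCC. The fidelity of any Bell state formed by the spin and a qubit of the circuit obeys
\begin{align}
F\le\tfrac12\left(1+\sqrt\tau\right).
\label{eq:Ftau}
\end{align}
These properties are recalled in \cref{ap:tangle}.

Our results involve the solution of $\dot\tau=\Gamma(1-\tau)-\gamma\tau$ with $\tau(0)=0$,
\begin{align}
\tau_*(t;\Gamma)=\frac{\Gamma}{\Gamma+\gamma}\left[1-e^{-(\Gamma+\gamma)t}\right].
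\label{eq:taustar}
\end{align}
In \cref{sec:bound} we prove that, for both couplings and for all $T_1$ and $T_\phi$, every protocol satisfies
\begin{align}
\tau(t)\le\tau_*(t;\Gamma)\le\frac{\Co}{1+\Co}.
\label{eq:bound}
\end{align}
In \cref{sec:meter,sec:protocol} we prove that, for a spin limited by pure dephasing ($T_1=\infty$), the supremum over protocols satisfies
\begin{align}
\sup\tau(t)&=\tau_*(t;\Gamma)&&\text{for }V_{\rm R},\label{eq:optR}\\
\sup\tau(t)&\ge\tau_*(t;\Gamma/4)&&\text{for }V_{\rm JC}.\label{eq:optJC}
\end{align}

\section{Exact propagator of a lossy resonator}

Both proofs start from an exact expression for the evolution under $V_{\rm R}$ and photon loss during a time $\delta$. We define
\begin{align}
u=e^{-\kappa\delta/2},\quad v=\sqrt{1-u^2},\quad\beta=\frac{2g(1-u)}{\kappa v},
\end{align}
such that
\begin{align}
4\beta^2=\frac{4\Gamma}{\kappa}\tanh\frac{\kappa\delta}{4}\le\Gamma\delta.
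\label{eq:beta}
\end{align}
Let $b$ be a bath mode with quadrature $Q_b=b+b^\dag$, and let $B$ be the beam splitter $B^\dag aB=ua-vb$, $B^\dag bB=va+ub$. In \cref{ap:propagator} we show that
\begin{align}
e^{\delta\Lc}\rho&=\mathcal{Z}\,{\rm Tr}_b\!\left[W\left(\rho\otimes|0\rangle\langle0|_b\right)W^\dag\right],
\label{eq:propagator}\\
W&=e^{-i\beta\sigma_xQ_b}\,B\,e^{i\beta\sigma_xQ_b}.
\label{eq:W}
\end{align}
The channel $\mathcal Z$ acts on the spin alone. It multiplies the coherence between the eigenstates of $\sigma_x$ by $e^{-2\nu^2}$, where $\nu^2=\Gamma\delta-4\beta^2=O(\delta^3)$.

\Cref{eq:W} contains no direct interaction between the spin and the resonator. The bath mode meets the spin, then the resonator, and then the spin again, as in the looped geometry used to engineer remote interactions \cite{karg}. In the first encounter the bath mode is in its vacuum, whatever the state of the resonator.

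\section{Upper bound on the entanglement}
\label{sec:bound}

We first show that, for every state $\rho$,
\begin{align}
1-\tau(e^{\delta\Lc}\rho)\ge e^{-\Gamma\delta}\left[1-\tau(\rho)\right].
\label{eq:stepc}
\end{align}
It is enough to prove $1-\tau(e^{\delta\Lc}\rho)\ge e^{-\Gamma\delta}|\rb|^2$, where $\rb$ is the Bloch vector of $\rho$. \Cref{eq:stepc} then follows by applying this inequality to each member of a decomposition and using convexity. As in the trajectory approach to entanglement \cite{carvalho}, we obtain a decomposition of the final state from a fictitious measurement of the bath.

Consider $V_{\rm R}$. The local channel $\mathcal Z$ cannot increase $\tau$, so we omit it. Evaluating the trace in \cref{eq:propagator} in the eigenbasis of $Q_b$ gives a decomposition labeled by the eigenvalue $w$, with weights $p(w)$ and Bloch vectors $\rb_w$. At fixed $w$, the leftmost factor of $W$ is the spin rotation $e^{-i\beta w\sigma_x}$. Deleting this factor therefore leaves $p(w)$ unchanged and produces Bloch vectors $\tilde\rb_w$ with $|\tilde\rb_w|=|\rb_w|$.

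Neither $B$ nor the measurement acts on the spin. Hence, the average of $\tilde\rb_w$ is the Bloch vector after the rightmost factor of $W$ alone. Since $\langle0|e^{2i\beta Q_b}|0\rangle=e^{-2\beta^2}$,
\begin{align}
\int dw\,p(w)\,\tilde\rb_w=\left(r_x,\;e^{-2\beta^2}r_y,\;e^{-2\beta^2}r_z\right).
\label{eq:average}
\end{align}
Jensen's inequality and \cref{eq:beta} give
\begin{align}
\int dw\,p(w)|\rb_w|^2\ge e^{-4\beta^2}|\rb|^2\ge e^{-\Gamma\delta}|\rb|^2,
\end{align}
which proves \cref{eq:stepc} for $V_{\rm R}$. \Cref{eq:average} relies on the vacuum variance of $Q_b$, which explains why the squeezed bath of Refs.~\cite{leroux,qin} escapes the bound.

For $V_{\rm JC}$ we divide the loss equally between the two terms of \cref{eq:JC}, and write $\Lc=\mathcal L_x+\mathcal L_y$ with
\begin{align}
\mathcal L_x\rho&=-\tfrac{i}{2}g[\sigma_xQ,\rho]+\tfrac12\kappa\Dis[a]\rho,\\
\mathcal L_y\rho&=+\tfrac{i}{2}g[\sigma_yP,\rho]+\tfrac12\kappa\Dis[a]\rho.
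\end{align}
Up to local rotations, each of these is a Rabi generator with Purcell rate $4(g/2)^2/(\kappa/2)=\Gamma/2$. Thus, $(e^{\delta\mathcal L_x/n}e^{\delta\mathcal L_y/n})^n$ satisfies \cref{eq:stepc} for every $n$. The limit $n\to\infty$ proves \cref{eq:stepc} for $V_{\rm JC}$, by the product formula (\cref{ap:product}) and the continuity of $\tau$.

We now turn to the intrinsic decoherence of the spin, and use two known results. For two qubits, $\tau$ is the square of the concurrence \cite{wootters}. If a channel acts on one qubit of a pure two-qubit state, the concurrence is multiplied by the concurrence that the same channel leaves in a Bell state \cite{konrad}. Applied to $(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$, the channel $e^{\delta\Ls}$ leaves a single coherence $\frac12e^{-\delta/T_2}$ and never populates $|{\uparrow\downarrow}\rangle$, so this factor is $e^{-\delta/T_2}$. Every pure state of the spin and the circuit has Schmidt rank at most two, and is effectively a two-qubit state. By convexity, all states satisfy
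\begin{align}
\tau(e^{\delta\Ls}\rho)\le e^{-\gamma\delta}\tau(\rho).
\label{eq:steps}
\end{align}

Finally, we split an interval of free evolution into steps $e^{\delta\Lc}e^{\delta\Ls}$. According to \cref{eq:stepc,eq:steps}, the tangles after successive steps obey
\begin{align}
\tau_{k+1}\le1-e^{-\Gamma\delta}\left(1-e^{-\gamma\delta}\tau_k\right).
\label{eq:recursion}
\end{align}
The right-hand side increases with $\tau_k$. For $\delta\to0$, the tangle is therefore bounded by the solution of $\dot\tau=\Gamma(1-\tau)-\gamma\tau$ that starts from its value at the beginning of the interval. The operations between the intervals cannot increase $\tau$, and $\tau(0)=0$. This proves \cref{eq:bound} for finite sequences and, by continuity, for their limits.

\section{A lossless meter from a squeezed resonator}
\label{sec:meter}

To reach the bound, the circuit must collect everything that the spin writes on the bath mode in the first encounter, and must undo the second encounter. We achieve this by entangling the resonator with an idler mode $c$ of the register. Placing a beam splitter between two two-mode squeezers is known to make it a perfect transducer \cite{shi}, and homodyne feedforward has been used for the same purpose \cite{zhang}. Here we apply these ideas to the loss channel itself.

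We consider $V_{\rm R}$ and work with wave functions of the $Q$ quadratures. Let $\psi_0$, $f$ and $h$ be the square roots of centered normal densities with variances $1$, $N$ and $\Delta^2$. In particular, $\psi_0$ is the vacuum. At the beginning of a step of duration $\delta$, we prepare the resonator and the idler in the two-mode squeezed state
\begin{align}
f(vQ_a)\,h(\zeta),\qquad\zeta=(Q_c-Q_a)/v.
\label{eq:probe}
\end{align}
Let $x$ be the initial quadrature of the bath mode. The beam splitter changes the quadrature of the resonator to $Q_a'=uQ_a-vx$ and that of the bath to $w=vQ_a+ux$. For $\sigma_x=\sigma=\pm1$, \cref{eq:W} produces the wave function
\begin{align}
\Psi_\sigma=f(w-ux)\,\psi_0(x)\,e^{i\beta\sigma(x-w)}\,h(\zeta).
\label{eq:Psi}
\end{align}

At the end of the step, we apply to the resonator and the idler the change of variables
\begin{align}
X&=(uQ_c-Q_a')/v=x+u\zeta,\\
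Y&=(Q_c-uQ_a')/v=w+\zeta.
\end{align}
Its determinant is $-1$, and it is implemented by a two-mode squeezer and a phase shift. In the coordinates $(X,Y,\zeta)$, \cref{eq:Psi} is $h(\zeta)$ times a smooth function of $(X,Y)$ translated by $(u\zeta,\zeta)$. Removing the translation changes the state by $O(\Delta)$ in norm, and leaves
\begin{align}
f(Y-uX)\,\psi_0(X)\,e^{i\beta\sigma(X-Y)}\,h(Y-w).
\label{eq:Psi2}
\end{align}

We now measure $Y$. The bath mode is left in the state $h(Y-w)$, which depends neither on $\sigma$ nor on $X$, so discarding it causes no decoherence. The remaining envelope $|f(Y-uX)\psi_0(X)|^2$ is a Gaussian in $X$ with mean and variance
\begin{align}
m=\frac{uY}{N+u^2},\qquad\xi=\frac{N}{N+u^2}.
\end{align}
We displace and squeeze this mode according to $X\to(X-m)/\sqrt\xi$, and rotate the spin by $e^{i\beta(Y-m)\sigma_x}$. For every outcome $Y$, the net result is the isometry
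\begin{align}
|\sigma\rangle\;\to\;|\sigma\rangle\,|i\sigma\sqrt\xi\beta\rangle.
\label{eq:meter}
\end{align}
The second factor is a coherent state held by the register, which we call the meter. The two states of the meter have the overlap
\begin{align}
s=e^{-2\xi\beta^2}=1-\tfrac12\Gamma_N\delta+O(\delta^2),\quad\Gamma_N=\frac{N\Gamma}{N+1}.
\label{eq:overlap}
\end{align}

It remains to include $\mathcal Z$ and $\Ls$. The former differs from the identity by $O(\delta^3)$. In \cref{ap:dephasing} we show that the latter can be moved to the beginning of the step with an error $O(\delta^{3/2})$, at fixed $N$ and uniformly in $\Delta$. We call $e^{\delta\Ls}$ followed by \cref{eq:meter} an \emph{ideal step}. Errors in trace norm add at most linearly. Hence, any protocol made of $t/\delta$ ideal steps is reproduced with vanishing error when we take $\Delta\to0$ and then $\delta\to0$. The limit $N\to\infty$, in which $\Gamma_N\to\Gamma$, is taken last.

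For $V_{\rm JC}$ and $T_1=\infty$, we add to each step an even number of equally spaced $\pi$ pulses about the $x$ axis. They reverse $\sigma_yP$ and preserve $\sigma_xQ$ and $\Dis[\sigma_z]$. By the product formula, the evolution for many pulses converges to that of the Rabi coupling $\frac12g\sigma_xQ$. The same construction then applies with $\Gamma\to\Gamma/4$.

\section{Optimal protocol}
\label{sec:protocol}

We now set $T_1=\infty$ and use the meter to pump entanglement \cite{dur} between the spin and a register qubit with Pauli matrices $\mu_x,\mu_z$. Consider the states
\begin{align}
\rho_\tau=\sum_\pm\frac{1\pm\sqrt\tau}{2}\,|\Phi_\pm\rangle\langle\Phi_\pm|,
\label{eq:rhotau}
\end{align}
where $|\Phi_\pm\rangle=(|{\uparrow\uparrow}\rangle\pm|{\downarrow\downarrow}\rangle)/\sqrt2$. They have tangle $\tau$ and saturate \cref{eq:Ftau}. The protocol starts from $\rho_0$, which is an equal mixture of $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$.

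In an ideal step, dephasing first replaces $\tau$ by $\tau'=e^{-\gamma\delta}\tau$. The meter is then created according to \cref{eq:meter}, and the register reverses its sign if $\mu_x=-1$. Because $\sigma_x\mu_x|\Phi_\pm\rangle=\pm|\Phi_\pm\rangle$, each Bell state remains intact and is accompanied by the meter state $|{\pm i}\sqrt\xi\beta\rangle$.

Two pure states with overlap $s$ and probabilities $p_\pm$ can be identified with success probability $\frac12[1+(1-4p_+p_-s^2)^{1/2}]$ \cite{helstrom}. We perform this measurement on the meter, and apply $\mu_z$ if the result is ``$-$''. The two qubits end in $|\Phi_+\rangle$ if the result is correct and in $|\Phi_-\rangle$ otherwise. Since $4p_+p_-=1-\tau'$, the new state has the form of \cref{eq:rhotau} with
\begin{align}
\tau_{k+1}=1-s^2\left(1-e^{-\gamma\delta}\tau_k\right).
\end{align}
By \cref{eq:overlap}, this recursion converges to $\tau_*(t;\Gamma_N)$ as $\delta\to0$. Taking $N\to\infty$ and using \cref{eq:bound} proves \cref{eq:optR,eq:optJC}.

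For $\gamma=0$, a related optimum is known for qubits that are entangled by a given ideal continuous measurement and feedback \cite{martin}. In the present problem no measurement is given, and the optimization includes every use of the lossy resonator.

The factor of four in \cref{eq:optJC} is absent at weak coupling. In \cref{ap:passive} we consider $V_{\rm JC}$ with $T_1=\infty$ and $\kappa\ge\gamma$, and an undriven resonator with an output port of rate $\kappa-\gamma$. We find
\begin{align}
\lim_{t\to\infty}\,\liminf_{g\to0}\;\tau(t)/\Co=1.
\label{eq:passive}
\end{align}
In this regime \cref{eq:bound} is tight for $V_{\rm JC}$ as well, and no form of squeezing improves on a passive resonator to leading order in $g$.

\section{Strong coupling and gate errors}

An enhanced coupling $G$ should produce vacuum Rabi oscillations between $|{\uparrow}\rangle|\bar0\rangle$ and $|{\downarrow}\rangle|\bar1\rangle$, where $|\bar0\rangle$ and $|\bar1\rangle$ are orthogonal states of the circuit. They may be squeezed Fock states, cat states or grid states. Such an oscillation passes through a Bell state at $t=\pi/4G$. Suppose that it does so with fidelity $1-\varepsilon>1/2$. \Cref{eq:Ftau} requires $\tau\ge(1-2\varepsilon)^2$. Using \cref{eq:bound} and $\tau_*\le1-e^{-\Gamma t}$, we obtain
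\begin{align}
G\le\frac{\pi g^2/\kappa}{-\ln[4\varepsilon(1-\varepsilon)]},\qquad
\Co\ge\frac{(1-2\varepsilon)^2}{4\varepsilon(1-\varepsilon)}.
\label{eq:G}
\end{align}
A fidelity of $90\%$ requires $G<3.1\,g^2/\kappa$ and $\Co\ge16/9$. At this fidelity, no control gives $G>g$ when $g<0.32\kappa$, or $G>\kappa$ when $g<0.56\kappa$. For the parameters of Ref.~\cite{shani}, $g=5$~kHz and $\kappa=40$~kHz, we find $G<2$~kHz even for a perfectly coherent spin.

Next, consider the task of writing a qubit of the register into the spin. Writing half of a Bell pair creates a Bell state, so the entanglement fidelity of the operation is limited by \cref{eq:Ftau,eq:bound}. Conversely, teleportation through $\rho_\tau$ has entanglement fidelity $(1+\sqrt\tau)/2$. For $V_{\rm R}$ and $T_1=\infty$, the optimal fidelity is therefore exactly
\begin{align}
F_{\rm write}(t)=\tfrac12\left[1+\sqrt{\tau_*(t;\Gamma)}\right].
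\label{eq:write}
\end{align}
At long times, $1-F_{\rm write}$ lies between $1/[4(1+\Co)]$ and $1/(4\Co)$.

Finally, consider a controlled-NOT gate between the spin and a register qubit. We define its error as half the diamond distance from the ideal gate, and denote by $\varepsilon_{\rm gate}$ the infimum over protocols and durations. For $T_1=\infty$,
\begin{align}
\frac{1}{4(1+\Co)}\le\varepsilon_{\rm gate}\le
\begin{cases}5/(4\Co)&\text{for }V_{\rm R},\\ 5/\Co&\text{for }V_{\rm JC}.\end{cases}
\label{eq:gate}
\end{align}
The lower bound, which holds for any $T_1$, follows because the gate turns a product state into a Bell state.

To prove the upper bound, we apply to the meter the isometry of unambiguous discrimination \cite{ivanovic},
\begin{align}
|i\sigma\sqrt\xi\beta\rangle\to\sqrt s\,|{\rm fail}\rangle+\sqrt{1-s}\,|\sigma\rangle,
\end{align}
where $|{\rm fail}\rangle$ and $|{\pm1}\rangle$ are orthonormal, and we measure only whether the attempt failed. A failure leaves the spin untouched. A success produces the exact coherent copy $|\sigma\rangle\to|\sigma\rangle|\sigma\rangle$. In the limits taken above, successes occur at the rate $\Gamma/2$, independently of the state of the spin.

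After the first success, we apply a Hadamard rotation to the spin, wait for a second success, and measure the second copy. The initial state of the spin now resides in the first copy, up to a known Pauli operator, and the spin is in a known pure state. This takes a mean time $4/\Gamma$. Phase flips occur at the rate $\gamma/4$, so the probability of a flip during the transfer is at most $1/\Co$.

We then perform the gate inside the register, run the protocol of \cref{sec:protocol} for the remaining time, and teleport the qubit back at time $t$. For $t\to\infty$, the last stage fails with probability at most $1/(4\Co)$. The sum of the two probabilities bounds the error of the gate. Replacing $\Co$ by $\Co/4$ gives the result for $V_{\rm JC}$.

For comparison, conventional unitary schemes and passive interfaces have errors or failure probabilities of order $\Co^{-1/2}$ \cite{sorensen,goto,budget}. The scaling $1/\Co$ was obtained for the dissipative preparation of a fixed entangled state \cite{kastoryano}. Those works concern multilevel emitters limited by spontaneous emission. \Cref{eq:gate} shows that $1/\Co$ is both attainable and optimal for a deterministic gate on a two-level spin with no protected levels.

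\section{Discussion and Conclusion}

We showed that the obstacle identified in Ref.~\cite{shani} is not specific to a stationary parametric drive. When a resonator loses photons into an inaccessible vacuum, the bare Purcell rate limits how fast it can become entangled with a spin, and the bare cooperativity limits how much. Squeezing cannot change these two numbers. It can, however, prevent the lost photons from carrying information about the spin, and this is enough to reach the limit.

The upper bound holds for every protocol within the Markovian model. The protocol that attains it is idealized: it uses a noiseless register and approaches the optimum only for strong squeezing and fast control. A physical implementation must be slow compared with the carrier frequency. The exact optimum, \cref{eq:optR}, therefore applies to Rabi couplings realized in a rotating frame. For the circuit of Ref.~\cite{shani} the relevant coupling is $V_{\rm JC}$, and we have located the optimal long-time tangle only between $\Co/(4+\Co)$ and $\Co/(1+\Co)$. We have not closed this gap beyond weak coupling, and we have not shown that the bound is attained for finite $T_1$. It would also be useful to find the optimum when the number of photons is limited.

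\appendix

\section{Properties of the tangle}
\label{ap:tangle}

In this appendix we collect the properties of \cref{eq:tangle} used in the text. Convexity follows by joining decompositions. Since $1-|\rb|^2$ is concave, refining a decomposition cannot increase the sum, and one may restrict it to pure states. Continuous decompositions give the same infimum, because grouping members with nearby Bloch vectors changes the sum arbitrarily little. The convex roof of a concave, unitarily invariant function of the reduced state does not increase under LOCC \cite{vidal}.

To prove continuity, note that every decomposition of $\rho$ results from a measurement $\{M_i\}$ on a purifying system. Using $|\rb|^2=\max_{|\mathbf n|\le1}(2\mathbf n\cdot\rb-|\mathbf n|^2)$, we find
\begin{align}
1-\tau=\sup_{M_i,\mathbf n_i}\Big\langle\sum_i\left(2\mathbf n_i\cdot\boldsymbol\sigma-|\mathbf n_i|^2\right)\otimes M_i\Big\rangle,
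\end{align}
where the average is taken in a purification. The operator has norm at most $3$, and states that are close in trace norm have close purifications. Thus, $\tau$ is uniformly continuous, whatever the dimension of the circuit.

A pure two-qubit state with Schmidt weights $\lambda_\pm=(1\pm|\rb|)/2$ has Bell fidelity at most $(\sqrt{\lambda_+}+\sqrt{\lambda_-})^2/2=(1+\sqrt\tau)/2$. The concavity of the square root extends this to mixed states. Extracting a qubit from the circuit is a local operation, which gives \cref{eq:Ftau}.

\section{Derivation of the propagator}
\label{ap:propagator}

For $V_{\rm R}$ the eigenvalue $\sigma$ of $\sigma_x$ is conserved, and the resonator obeys the linear equations \cite{gardiner}
\begin{align}
\dot a=-\tfrac12\kappa a-ig\sigma-\sqrt\kappa\,b_{\rm in},\quad b_{\rm out}=b_{\rm in}+\sqrt\kappa\,a,
\end{align}
with $b_{\rm in}$ in the vacuum. For $g=0$ the evolution is passive. The initial field stays in the resonator with amplitude $u$, and moves with amplitude $v$ to the output mode with normalized profile $\chi(t)=\sqrt\kappa\,e^{-\kappa t/2}/v$ on $[0,\delta]$. We identify this mode with $b$. All other output modes are empty, so the final state is the one produced by $B$.

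The term $-ig\sigma$ displaces $a(t)$ by $\sigma\alpha(t)$ and $b_{\rm out}(t)$ by $\sigma\sqrt\kappa\,\alpha(t)$, where
\begin{align}
\alpha(t)=-\frac{2ig}{\kappa}\left(1-e^{-\kappa t/2}\right).
\end{align}
The full evolution is the passive one followed by these displacements, up to a phase. This phase is the same for $\sigma=\pm1$, because the total photon parity exchanges the two cases. The displacements of $a$ and $b$ are $\sigma$ times
\begin{align}
\alpha(\delta)=-i\beta v,\quad\int_0^\delta\!\chi\sqrt\kappa\,\alpha\,dt=-i\beta(1-u).
\label{eq:displacements}
\end{align}
In \cref{eq:W}, the rightmost factor displaces $b$ by $i\beta\sigma$. The beam splitter converts this into displacements $-i\beta v\sigma$ of $a$ and $i\beta u\sigma$ of $b$, and the leftmost factor adds $-i\beta\sigma$ to the latter. This reproduces \cref{eq:displacements}.

The remaining output modes are in a coherent state proportional to $\sigma$, with photon number
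\begin{align}
\nu^2&=\kappa\int_0^\delta|\alpha|^2dt-\beta^2(1-u)^2\nonumber\\
&=\Gamma\delta-\beta^2(1+u)(3-u)-\beta^2(1-u)^2\nonumber\\
&=\Gamma\delta-4\beta^2.
\end{align}
The states for $\sigma=\pm1$ have the overlap $e^{-2\nu^2}$, and tracing over them gives $\mathcal Z$.

\section{Product formula}
\label{ap:product}

We used the trace-norm limit
\begin{align}
\left(e^{t\mathcal A/n}e^{t\mathcal B/n}\right)^n\rho\to e^{t(\mathcal A+\mathcal B)}\rho
\end{align}
for generators built from $\Dis[a]$, bounded spin terms, and couplings linear in $a$ and $a^\dag$. These generators are unbounded, so we recall why the limit holds.

Let $M=\langle(1+a^\dag a)^4\rangle$. Under each generator $\dot M\le cM$ for some constant $c$, so a finite $M$ stays bounded on finite intervals. A product of two generators applied to $\rho$ is a finite sum of terms $O\rho O'$, with $O$ and $O'$ of degree at most four in $a$ and $a^\dag$. By the Cauchy-Schwarz inequality, each term has trace norm $O(M)$. Taylor's theorem bounds the error of one step by $O(Mt^2/n^2)$, and the error of $n$ steps by $O(1/n)$. States with finite $M$ are dense and all the maps are contractions, so the limit holds for every state.

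\section{Spin decoherence during a step}
\label{ap:dephasing}

Let $\mathcal L_0=\kappa\Dis[a]$, and let $\omega$ be the state (\ref{eq:probe}), or that state after any period of evolution under $\mathcal L_0$. In all these states $\langle Q^2\rangle\le q^2=\max(N/v^2,1)$, independently of $\Delta$. For any operator $A$ on the spin and the rest of the register,
\begin{align}
\|[V_{\rm R},A\otimes\omega]\|_1\le2gq\|A\|_1 .
\end{align}
We insert this into the identity
\begin{align}
e^{t\Lc}-e^{t\mathcal L_0}=\int_0^t e^{(t-t')\Lc}(\Lc-\mathcal L_0)e^{t'\mathcal L_0}dt'
\end{align}
and obtain, for $t\le\delta$,
\begin{align}
\left\|(e^{t\Lc}-e^{t\mathcal L_0})(A\otimes\omega)\right\|_1\le2gq\delta\|A\|_1.
\label{eq:duhamel}
\end{align}
Because $v^2=\kappa\delta+O(\delta^2)$, the factor $2gq\delta$ is $O(\sqrt{N\Gamma\delta})$.

The generator $\Ls$ is bounded. Expanding in it gives
\begin{align}
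&e^{\delta(\Lc+\Ls)}-e^{\delta\Lc}e^{\delta\Ls}\nonumber\\
&=\int_0^\delta\!\left[e^{(\delta-t)\Lc}\Ls e^{t\Lc}-e^{\delta\Lc}\Ls\right]dt+O(\delta^2).
\end{align}
We apply this to $\rho\otimes\omega$ and replace each $\Lc$ in the integrand by $\mathcal L_0$, starting from the right. By \cref{eq:duhamel}, each replacement changes the integrand by $O(\delta^{1/2})$. After the replacements the integrand vanishes, because $\mathcal L_0$ and $\Ls$ commute. The difference is therefore $O(\delta^{3/2})$, uniformly in $\rho$ and $\Delta$.

\section{Undriven resonator at weak coupling}
\label{ap:passive}

In this appendix we derive \cref{eq:passive}. The spin starts in $|{\uparrow}\rangle$ and the resonator in its vacuum. An additional port of rate $\kappa_e$ has a vacuum input, and its output is stored in the register. The system contains at most one excitation.

The coherence $|\phi\rangle=\langle{\downarrow}|\rho|{\uparrow},{\rm vac}\rangle$ is an unnormalized one-photon state of the circuit. To first order in $g$ at fixed $t$, its component in the resonator satisfies
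\begin{align}
\dot\phi_a=-\tfrac12(\kappa+\kappa_e+\gamma)\phi_a-ig.
\end{align}
The component emitted at time $t'$ subsequently decays only through the dephasing of the spin, and equals $\sqrt{\kappa_e}\,\phi_a(t')e^{-\gamma(t-t')/2}$. At long times, these expressions give
\begin{align}
\langle\phi|\phi\rangle=\frac{4g^2}{(\kappa+\kappa_e+\gamma)^2}\left(1+\frac{\kappa_e}{\gamma}\right).
\end{align}

We now apply to the circuit a channel that preserves the span of $|{\rm vac}\rangle$ and $|\phi\rangle$, and resets the orthogonal states to the vacuum. The resulting two-qubit state has no doubly excited component, and its only coherence has magnitude $\langle\phi|\phi\rangle^{1/2}$. Its concurrence is twice this number \cite{wootters}, so $\tau\ge4\langle\phi|\phi\rangle$. For $\kappa_e=\kappa-\gamma$, the right-hand side equals $4g^2/\kappa\gamma=\Co$. Together with \cref{eq:bound}, this proves \cref{eq:passive}.

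\end{document}
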